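```latex
\documentclass[reqno]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\reg}{\operatorname{reg}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\outp}{\operatorname{out}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hx}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Splitting formulas for edge ideals]{Splitting formulas for edge ideals
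exist along two vertices but not along three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the graded Betti numbers of an edge ideal can be assembled
from data on the two sides of a vertex separator. If two graphs, or two
square-free monomial ideals, share at most two vertices, then one bilinear
formula of rank twelve does this in all cases. It follows that the Betti numbers
of graphs of treewidth two, like those of forests, are independent of the field
and are computed by a recursion in polynomial time. For three shared vertices, no
finite list of test graphs determines the answer by any rule. Graphs of treewidth
at most six already detect every odd characteristic, and their Betti numbers are
NP-hard to compute in characteristic zero. Over every field, the regularity of
edge ideals is PSPACE-hard for graphs of bounded bandwidth.
\end{abstract}

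\maketitle


\section{Introduction}

Fix a field $k$, and let $I$ be a square-free monomial ideal of
$R=k[x_1,\ldots,x_n]$. We record the graded Betti numbers
$\beta_{i,j}(R/I)=\dim_k\operatorname{Tor}_i^R(R/I,k)_j$ in the {\it Betti
polynomial}
\[
B(I)=\sum_{i,j}\beta_{i,j}(R/I)\,q^jt^{j-i}.
\]
Our main concern is the {\it edge ideal} $\I(G)=(uv \mid uv\in E_G)$ of a finite
simple graph $G$, for which we write $B(G)=B(\I(G))$. The regularity of a nonzero
edge ideal is $\reg(\I(G))=1+\deg_tB(G)$.

A standing aim of the subject is to compute $B(G)$ by taking $G$ apart. Jacques
and Katzman \cite{JK} found a recursion for forests. H\`a and Van Tuyl \cite{HVT}
derived it from the splittings of Eliahou and Kervaire \cite{EK}, and found the
edges and vertices along which an edge ideal splits. Their method was later
generalized to Betti splittings \cite{FHVT}, and gives recursions for chordal
graphs \cite{HVT2} and weakly chordal graphs \cite{NV}. These results need
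hypotheses that prevent cancellation in a long exact sequence. As observed in
\cite{HVT}, for a general graph the resulting formulas cannot be iterated.

This paper asks what can be done with no such hypothesis. Suppose that two graphs
$G$ and $H$ have $s$ vertices in common. Is $B(G\cup H)$ determined by the Betti
polynomials of finitely many fixed modifications of $G$ and of $H$? For $s=0$ we
have $B(G\cup H)=B(G)B(H)$. The Hilbert series obeys a formula of this kind for
every $s$. Like the induced matching number and most other combinatorial
invariants that have been compared with $B(G)$, it is computable in polynomial
time for graphs of bounded treewidth (see \cite{CMR}). One might therefore expect
the recursion for forests to extend to all such graphs.

We prove that the answer is yes for $s\le2$ and no for $s\ge3$. To state the
formula, call the shared vertices $z_1,z_2$. Let $\T$ consist of the nine graphs
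having a pendant path of length $0$, $1$ or $2$ at each of $z_1$ and $z_2$,
together with the three paths of length $1$, $2$ and $3$ from $z_1$ to $z_2$. Set
\[
\mathbf b(G)=\bigl(B(G\cup T)\bigr)_{T\in\T}
\quad\mbox{and}\quad
\Gamma=\bigl(B(T\cup T')\bigr)_{T,T'\in\T}.
\]
The entries of $\Gamma$ are Betti polynomials of short paths, pairs of paths, and
cycles. Terminology on tree decompositions is recalled in Section 2.

\begin{theorem}\label{intro two}
Let $k$ be any field.

\noindent
$(i)$ {\rm (Theorem \ref{two formula})} The matrix $\Gamma$ is invertible over
$\Q(q,t)$, and for all graphs $G$ and $H$ sharing only $z_1$ and $z_2$,
\[
B(G\cup H)=\mathbf b(G)^{\top}\,\Gamma^{-1}\,\mathbf b(H).
\]
The same formula holds for square-free monomial ideals sharing two variables.

\noindent
$(ii)$ {\rm (Corollary \ref{series parallel})} For graphs of treewidth at most
$2$, the polynomial $B(G)$ is independent of $k$ and is computable in polynomial
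time.

\noindent
$(iii)$ {\rm (Corollary \ref{bounded pieces})} Fix $c$. For graphs given with a
tree decomposition of adhesion at most $2$ and bags of size at most $c$, the
polynomial $B(G)$ is computable in polynomial time. Outside a finite set of
characteristics depending only on $c$, it is independent of $k$.
\end{theorem}

All of this fails as soon as a third vertex is shared.

\begin{theorem}\label{intro three}
$(i)$ {\rm (Theorem \ref{no formula})} Over any field, let $\T'$ be a finite set
of graphs, to be attached along three vertices. Then there are graphs $G,G',H$
such that
\[
B(G\cup T)=B(G'\cup T)\ \mbox{ for all }T\in\T',
\quad\mbox{but}\quad B(G\cup H)\ne B(G'\cup H).
\]

\noindent
$(ii)$ {\rm (Theorem \ref{narrow})} Consider the graphs of treewidth at most $6$
that have a tree decomposition of adhesion at most $3$ with bags of size at most
$14$. For every odd prime $p$, one of them has different Betti numbers in
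characteristics $p$ and $0$. In characteristic $0$, computing their Betti numbers
is NP-hard.
\end{theorem}

With a larger but still bounded separator, even the regularity becomes
intractable.

\begin{theorem}[Theorem \ref{pspace} and Corollary \ref{strips}]\label{intro reg}
There is a constant $c$ such that, over every field, computing $\reg(\I(G))$ is
PSPACE-hard for graphs of bandwidth at most $c$. There is also a sequence of
graphs $G_n$, formed by repeating one fixed layer between two fixed ends, such
that $\reg(\I(G_n))=n+2$ if and only if $n$ is prime.
\end{theorem}

Bandwidth at most $c$ implies treewidth at most $c$ and maximum degree at most
$2c$. Thus, unless $\mathrm{NP}=\mathrm{PSPACE}$, the regularity of these very
thin graphs cannot be described as the largest size of an efficiently
recognizable combinatorial structure, such as an induced matching.

Our method replaces each side of a separator of size $s$ by an $s$-dimensional
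cube of chain complexes. For $s=2$ such cubes are governed by the Dynkin quiver
$D_4$, whose twelve positive roots account for the twelve graphs in $\T$. For
$s=3$ the cube contains a hexagon, and a graph can carry an arbitrary integer
matrix as monodromy around it.

Several ingredients are not ours. The relation between the commutative square and
$D_4$ is standard in representation theory (see \cite{Hap,La}). The use of the
matrix $\Gamma$ follows the connection matrices of Freedman, Lov\'asz and
Schrijver \cite{FLS}. Lemma \ref{rotation} is a version for diagrams of the period
three phenomenon found by Csorba \cite{Cs}; see also \cite{Ad,BC}. For
unrestricted graphs, Woodroofe \cite{Wo} showed that regularity is NP-hard, and
hardness of the homology of flag complexes was proved in \cite{AS,CK,Ru}. As far
as we know, none of these reductions bounds the treewidth. The idea in Section 5
of running a machine along a line comes from quantum complexity \cite{AGIK} and
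from reconfiguration problems \cite{Wr}.

We do not know whether Theorem \ref{intro two} $(ii)$ extends to treewidth $3$,
and we have not estimated the constant in Theorem \ref{intro reg}.


\section{Preliminaries}

This section fixes notation and rewrites Hochster's formula in a form adapted to
separators.

\subsection{Graphs, terminals and tree decompositions}
A {\it graph with terminals} $Z=\{z_1,\ldots,z_s\}$ is a graph whose vertex set
contains $Z$. Its other vertices are {\it inner}. In the union $G\cup H$ of two
such graphs, the terminals are identified and the inner vertices are kept
distinct. Likewise, we form $I+J$ for square-free monomial ideals
$I\subseteq k[Z,X]$ and $J\subseteq k[Z,Y]$, where $X$, $Y$ and $Z$ are disjoint
sets of variables.

A {\it tree decomposition} of $G$ is a family of vertex sets, called {\it bags},
indexed by the nodes of a tree, such that every edge lies in a bag and the bags
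containing a given vertex form a nonempty subtree. Its {\it adhesion} is the
largest size of the intersection of two adjacent bags. The {\it treewidth} of $G$
is the least $w$ for which there is a tree decomposition with bags of size at
most $w+1$. The {\it bandwidth} of $G$ is the least $w$ for which the vertices
can be numbered $1,2,\ldots$ so that the ends of each edge differ by at most $w$.

For graphs with two terminals, $G\cup H$ is also called the {\it parallel
composition}. The {\it series composition} identifies the second terminal of $G$
with the first terminal of $H$ and makes that vertex inner. A graph of treewidth
at most $2$ on $n\ge2$ vertices is a spanning subgraph of a $2$-tree (see
\cite{Bo}). Hence it is obtained from the two graphs on two vertices by $O(n)$
series and parallel compositions, which can be found in polynomial time.

\subsection{Betti numbers and diagrams of complexes}
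All complexes are bounded complexes of finite-dimensional $k$-vector spaces. We
write $P(C)=\sum_d\dim H_d(C)\,t^d$, and $C[d]$ is $C$ with degrees raised by
$d$. For a set $W$ of variables, let $K_W(I)$ be the complex with basis the sets
$\sigma\subseteq W$ such that $\prod_{x\in\sigma}x\notin I$. The set $\sigma$ has
degree $|\sigma|$, and the differential is the simplicial boundary. Hochster's
formula \cite{Ho} says that
\begin{equation}\label{hochster}
B(I)=\sum_Wq^{|W|}P(K_W(I)).
\end{equation}
For a graph $G$ on $n$ vertices we write $P(G)=P(K_{V_G}(\I(G)))$. This is the
coefficient of $q^n$ in $B(G)$.

\begin{definition}
A {\it diagram} $M$ on $Z$ consists of complexes $M(F)$ for $F\subseteq Z$ and
compatible chain maps $M(F)\to M(F')$ for $F'\subseteq F$. Two diagrams are
{\it equivalent}, written $M\simeq M'$, if they are joined by a chain of
quasi-isomorphisms, that is, if they are isomorphic in the derived category.
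\end{definition}

We set $(M\otimes M')(F)=M(F)\otimes_kM'(F)$, and we write $\one$ for the constant
diagram $k$. For $S\subseteq Z$, let $\Tot_SM=\bigoplus_{F\subseteq S}M(F)[|F|]$
be the total complex. These operations respect equivalence, shifts and direct
sums.

\begin{remark}\label{facts}
We use two standard facts. First, a diagram whose homology lies in a single
degree is equivalent to its homology. Second, for $z\in Z$, a diagram on $Z$ is
the same as a morphism $f\colon M_1\to M_0$ of diagrams on $Z\setminus\{z\}$,
where $M_1$ collects the sets containing $z$. Its equivalence class depends only
on the isomorphism class of $f$ in the derived category. Indeed, we may take $f$
to be a degreewise split injection of complexes of projective diagrams, and then
a square that commutes up to homotopy can be corrected to commute.
\end{remark}

For $I\subseteq k[Z,X]$ and $U\subseteq X$, define a diagram by
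\[
C^I_U(F)=K_U\Bigl(I:\prod_{z\in F}z\Bigr),
\]
with the inclusions as maps. If $I=\I(G)$ we write $C^G_U$. A basis of $C^G_U(F)$
then consists of the sets $\sigma\subseteq U$ for which $\sigma\cup F$ is
independent. We omit $U$ when it is the set of all inner vertices.

\begin{lemma}\label{gluing}
For $I\subseteq k[Z,X]$ and $J\subseteq k[Z,Y]$ we have
$C^{I+J}_{U\cup V}=C^I_U\otimes C^J_V$ and
\[
B(I+J)=\sum_{S\subseteq Z,\ U\subseteq X,\ V\subseteq Y}
q^{|S|+|U|+|V|}\,P\bigl(\Tot_S(C^I_U\otimes C^J_V)\bigr).
\]
In particular, $P(G\cup H)=P(\Tot_Z(C^G\otimes C^H))$.
\end{lemma}

\begin{proof}
Let $F\subseteq Z$, $\sigma\subseteq X$ and $\tau\subseteq Y$. The monomial with
support $F\cup\sigma\cup\tau$ lies outside $I+J$ exactly when the one with support
$F\cup\sigma$ lies outside $I$ and the one with support $F\cup\tau$ lies outside
$J$. This gives the first claim and identifies $K_{S\cup U\cup V}(I+J)$ with the
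total complex displayed. Now apply (\ref{hochster}).
\end{proof}

Let $\rho_iG$ be obtained from $G$ by attaching a new vertex to $z_i$ and making
it the $i$th terminal in place of $z_i$. If $C^G$ is the morphism
$f\colon M_1\to M_0$ in the direction of $z_i$, then $C^{\rho_iG}$ is the natural
map $M_0\to\Cone(f)$. We denote this operation on diagrams by $\rho_i$ as well.
It is a $k$-linear functor that preserves quasi-isomorphisms.

\begin{lemma}\label{rotation}
For every diagram $M$ we have $\rho_i^3M\simeq M[1]$.
\end{lemma}

\begin{proof}
The operation $\rho_i$ replaces $f$ by the next map in its distinguished
triangle. After three rotations we reach $-f[1]$, which is isomorphic to $f[1]$.
The claim follows from Remark \ref{facts}.
\end{proof}

Let $p_n$ and $c_n$ be the values of $P$ on the path and the cycle with $n$
vertices. A cycle with two vertices will mean a single edge. Kozlov \cite{Ko}
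determined the homotopy types of the corresponding complexes. Over every field,
\begin{equation}\label{kozlov}
p_{3m}=t^m,\quad p_{3m+1}=0,\quad p_{3m+2}=t^{m+1},\qquad
c_{3m}=2t^m,\quad c_{3m\pm1}=t^m.
\end{equation}


\section{Splitting Along Two Vertices}

Throughout this section $Z=\{z_1,z_2\}$, except in Example \ref{cut vertex}. We
classify the diagrams $C^I_U$, and then read off the splitting formula and its
consequences. We first name the members of $\T$.

\begin{definition}
For $0\le i,j\le2$, let $T_{ij}$ be the disjoint union of a path of length $i$
ending at $z_1$ and a path of length $j$ ending at $z_2$. For $1\le l\le3$, let
$T_l$ be the path of length $l$ from $z_1$ to $z_2$. These twelve graphs are the
{\it test graphs}.
\end{definition}

For an order-convex family $\A$ of subsets of $Z$, let $k_\A$ be the diagram that
is $k$ on $\A$ and $0$ elsewhere, with identity maps inside $\A$. There are eleven
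nonempty connected convex families, and one disconnected one, namely
$\{\{z_1\},\{z_2\}\}$.

Up to equivalence, pendant paths of length $0$, $1$ and $2$ at a single terminal
have the diagrams $k\xrightarrow{\,1\,}k$, $k\to0$ and $0\to k[1]$. So the nine
diagrams $C^{T_{ij}}$ are equivalent to shifts of the $k_\A$ in which $\A$ is a
vertex, an edge, or the whole of the square of subsets of $Z$. Also
$C^{T_1}=k_{\{F\ne Z\}}$ and $C^{T_2}\simeq k_{\{F\ne\emptyset\}}$. Finally,
$C^{T_3}$ has homology $k$ at $Z$ and $k[1]$ at $\emptyset$, and is acyclic at
$\{z_1\}$ and $\{z_2\}$.

\begin{lemma}\label{twelve}
Every diagram $C^I_U$ is equivalent to a direct sum of shifts of the twelve
diagrams $C^T$ with $T\in\T$.
\end{lemma}

\begin{proof}
Write $M=C^I_U$ and $N_i=M(\{z_i\})$. Let $N_0$ be the pushout of $N_1$ and $N_2$
over $M(Z)$, and let $N_3=M(\emptyset)$. With the maps $N_1\to N_0$, $N_2\to N_0$
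and $N_0\to N_3$, these form a complex $N$ of representations of a quiver of type
$D_4$.

Conversely, given any such $N$, factor $N_1\to N_0$ through its mapping
cocylinder, as a quasi-isomorphism $N_1\to\widetilde N_1$ followed by a
surjection. Let $\Psi(N)$ be the diagram with values
\[
\widetilde N_1\times_{N_0}N_2,\quad \widetilde N_1,\quad N_2,\quad N_3
\qquad\mbox{at}\qquad Z,\quad\{z_1\},\quad\{z_2\},\quad\emptyset.
\]
The functor $\Psi$ respects direct sums, shifts and quasi-isomorphisms. Since the
maps of $M$ are injective, the sequence $0\to M(Z)\to N_1\oplus N_2\to N_0\to0$ is
exact. By the five lemma, the natural map $M\to\Psi(N)$ is a quasi-isomorphism.

The path algebra of a quiver is hereditary, so $N$ is equivalent to the direct
sum of its shifted homology groups (see \cite{Hap}). By Gabriel's theorem
\cite{Ga}, a quiver of type $D_4$ has twelve indecomposable representations.
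Hence there are diagrams $D_1,\ldots,D_{12}$ such that every $C^I_U$ is equivalent
to a direct sum of their shifts.

No $C^T$ is equivalent to a sum of two diagrams with nonzero homology. For
$T\ne T_3$ this holds because $\A$ is connected. For $T_3$, each summand would
have homology at only one subset of $Z$, which would force $P(T_3)\ne0$, whereas
$p_4=0$. So each $C^T$ is equivalent to a shift of one $D_i$. The twelve diagrams
$C^T$ have homology with different supports, so they exhaust the $D_i$.
\end{proof}

\begin{lemma}\label{invertible}
The matrices $\Pi=(P(T\cup T'))_{T,T'\in\T}$ and $\Gamma$ are invertible over
$\Q(q,t)$.
\end{lemma}

\begin{proof}
Divide the row and the column of $\Gamma$ indexed by $T$ by $q^{|V_T|-1}$. The
result is a matrix of polynomials in $q^{-1}$ with constant term $\Pi$. It thus
suffices to treat $\Pi$.

Let $A_l=(p_{i+j+l+1})_{0\le i,j\le2}$. The entries of $\Pi$ are
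\[
P(T_{ij}\cup T_{i'j'})=p_{i+i'+1}\,p_{j+j'+1},\quad
P(T_{ij}\cup T_l)=(A_l)_{ij},\quad P(T_l\cup T_{l'})=c_{l+l'}.
\]
The first block is $A_0\otimes A_0$, and $\det A_0=-t^3(1+t)$ by (\ref{kozlov}).
Because $p_{n+3}=tp_n$, we have $A_l=A_0L^l$, where $L$ is the companion matrix of
$x^3-t$. The Schur complement of the first block therefore has the entries
\[
c_{l+l'}-\tr(A_0^{-1}A_lA_0^{-1}A_{l'})=c_{l+l'}-\tr L^{l+l'}.
\]
Here $\tr L^{3m}=3t^m$, and the other powers of $L$ have trace zero. So the Schur
complement has determinant
\[
\det\begin{pmatrix}t&-t&t\\-t&t&t^2\\t&t^2&-t^2\end{pmatrix}
=-t^3(1+t)^2\ne0.\qedhere
\]
\end{proof}

If $M$ is equivalent to a sum of shifts of the $C^T$, let
$[M]\in\Z[t^{\pm1}]^{\T}$ record the summands, with $C^T[d]$ contributing $t^d$ to
the coordinate $T$. By Lemma \ref{gluing},
\begin{equation}\label{coordinates}
[M]=\Pi^{-1}\bigl(P(\Tot_Z(M\otimes C^T))\bigr)_{T\in\T},
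\end{equation}
so $[M]$ is well defined. For an ideal $I$, set
\[
\mathbf m(I)=\sum_Uq^{|U|}[C^I_U]
\quad\mbox{and}\quad \mathbf b(I)=\bigl(B(I+\I(T))\bigr)_{T\in\T}.
\]
We come to the main result of the section.

\begin{theorem}\label{two formula}
For all square-free monomial ideals $I\subseteq k[z_1,z_2,X]$ and
$J\subseteq k[z_1,z_2,Y]$,
\[
B(I+J)=\mathbf b(I)^{\top}\,\Gamma^{-1}\,\mathbf b(J).
\]
No formula $B(G\cup H)=\sum_{i=1}^rf_i(G)g_i(H)$, with functions $f_i,g_i$ taking
values in $\Q(q,t)$, holds for all graphs with two terminals if $r<12$.
\end{theorem}

\begin{proof}
Let $\Lambda$ be the symmetric matrix with entries
$\sum_Sq^{|S|}P(\Tot_S(C^T\otimes C^{T'}))$. Lemmas \ref{gluing} and \ref{twelve}
give
\begin{equation}\label{bilinear}
B(I+J)=\mathbf m(I)^{\top}\Lambda\,\mathbf m(J).
\end{equation}
Let $E$ be the square matrix with columns $\mathbf m(\I(T))$. Then
$\Gamma=E^{\top}\Lambda E$ and $\mathbf b(I)=E^{\top}\Lambda\,\mathbf m(I)$. Since
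$\Gamma$ is invertible, so are $E$ and $\Lambda$, and the formula follows from
(\ref{bilinear}). A formula with $r$ terms would bound the rank of $\Gamma$ by
$r$.
\end{proof}

\begin{example}\label{cut vertex}
When only one variable $z$ is shared, the formula takes a shorter form. Put
\[
D(I)=(1+q)\,B(I|_{z=0})+qt\,B(I:z)-B(I).
\]
We claim that $q(1+t)\,D(I+J)=D(I)\,D(J)$. To see this, let $r_U(I)$ be the
Poincar\'e polynomial of the image of
$H(C^I_U(\{z\}))\to H(C^I_U(\emptyset))$. The long exact sequence of a cone and
(\ref{hochster}) give $D(I)=q(1+t)\sum_Uq^{|U|}r_U(I)$, and
$r_{U\cup V}(I+J)=r_U(I)r_V(J)$ by Lemma \ref{gluing}. The polynomials
$B(I|_{z=0})$ and $B(I:z)$ are multiplicative too, so the claim determines
$B(I+J)$.
\end{example}

To iterate the formula we need the effect of compositions on $\mathbf m$.

\begin{lemma}\label{tables}
The vector $\mathbf m$ of a series or parallel composition of $G$ and $H$ is a
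$\Z[q,t^{\pm1}]$-bilinear function of $\mathbf m(\I(G))$ and $\mathbf m(\I(H))$.
The two bilinear functions do not depend on $k$.
\end{lemma}

\begin{proof}
The diagrams of the parallel composition are the products $C^G_U\otimes C^H_V$.
Those of the series composition at a vertex $v$ are obtained from the same
products, formed on three terminals. If $v$ is among the chosen inner vertices,
we take the cone in the direction of $v$. Otherwise we restrict to the sets not
containing $v$. All these operations are additive in each argument and respect
shifts and equivalence. It remains to evaluate them on pairs $C^T,C^{T'}$.

For the tensor product, $k_\A\otimes k_{\A'}=k_{\A\cap\A'}$, and this is the sum
of the diagrams of the connected components of $\A\cap\A'$. The product
$C^{T_3}\otimes k_\A$ is $C^{T_3}$ if $\A$ is the whole square. Otherwise $\A$
does not contain both $\emptyset$ and $Z$, and the product has total homology of
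dimension at most one, which determines it. The product $C^{T_3}\otimes C^{T_3}$
has homology $k$ at $Z$ and $k[2]$ at $\emptyset$. By Lemma \ref{twelve} it is
equivalent to $k_{\{Z\}}\oplus k_{\{\emptyset\}}[2]$.

For the series composition, with or without $v$, we obtain the diagram of a
disjoint union of paths in which the terminals are end vertices. A component with
$n$ vertices and no terminal contributes the factor $p_n$. By Lemma
\ref{rotation}, shortening one of the other paths by three contributes the factor
$t$, and this reduces the graph to a test graph. None of these values depends
on $k$.
\end{proof}

\begin{corollary}\label{series parallel}
If $G$ has treewidth at most $2$, then $B(G)$ is independent of $k$ and can be
computed in polynomial time.
\end{corollary}

\begin{proof}
Let $n=|V_G|\ge2$. By Lemma \ref{tables}, we obtain $\mathbf m(\I(G))$ from two
unit vectors by $O(n)$ fixed bilinear operations. The polynomials that occur have
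degree $O(n)$ and coefficients with $O(n)$ digits. Then (\ref{bilinear}) with
$J=(0)$ gives $B(G)$. The entries of $\Lambda$ used in this step involve only
unions of paths, so they are independent of $k$.
\end{proof}

\begin{corollary}\label{bounded pieces}
Fix $c$ and $k$. For graphs $G$ given with a tree decomposition of adhesion at
most $2$ and bags of size at most $c$, the polynomial $B(G)$ can be computed in
polynomial time. There is a number $p(c)$ such that $B(G)$ is the same in
characteristic $0$ and in all characteristics greater than $p(c)$.
\end{corollary}

\begin{proof}
Root the tree. After adding isolated vertices and increasing $c$ by $4$, we may
assume that each bag meets its parent in exactly two vertices. Take these as the
terminals of the subgraph induced on that bag and its descendants. For the root,
take any two vertices of its bag.

We compute $\mathbf m$ for these subgraphs from the leaves upward. At a given bag,
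first merge the children attached along the same pair of vertices, using Lemma
\ref{tables}. As in the proof of that lemma, the required vector is a multilinear
function of the remaining vectors, of which there are at most $\binom c2$. Its
coefficients are assembled from the vectors $[C^H]$ of graphs $H$ consisting of
test graphs glued to the bag, with some vertices of the bag deleted. These graphs
have bounded size, so a finite table suffices. By (\ref{coordinates}), the table
is determined by the homology of finitely many simplicial complexes. We take for
$p(c)$ a bound on the torsion primes of these complexes.
\end{proof}


\section{Splitting Along Three Vertices}

Now let $Z=\{z_1,z_2,z_3\}$. The six subsets of $Z$ with one or two elements form
a hexagon. We show that graphs realize diagrams with arbitrary integer monodromy
around this hexagon, and deduce Theorem \ref{intro three}.

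\begin{definition}
For an $N\times N$ matrix $A$ over $k$, the {\it hexagon diagram} $\Hx(A)$ is
$k^N$ at the subsets with one or two elements, and is $0$ at $\emptyset$ and $Z$.
The map from $\{z_1,z_3\}$ to $\{z_1\}$ is $A$, and the other five maps of the
hexagon are identities.
\end{definition}

The complex $\Tot_Z\Hx(A)$ is a map $k^{3N}\to k^{3N}$ from degree $2$ to degree
$1$. Its kernel is given by $x_{12}+Ax_{13}=x_{12}-x_{23}=x_{13}+x_{23}=0$. Hence
\begin{equation}\label{hexagon}
P(\Tot_Z\Hx(A))=(t+t^2)\dim\ker(A-1),\qquad
\Hx(A)\otimes\Hx(A')=\Hx(A\otimes A').
\end{equation}

\begin{lemma}\label{realize}
For every integer matrix $A=(a_{ml})$ of size $N\times N$ there is a graph $G(A)$,
with $O(N+\sum|a_{ml}|)$ vertices, such that $C^{G(A)}\simeq\Hx(A)[2]$. Any larger
number of vertices can also be attained.
\end{lemma}

\begin{proof}
Let $X$ be the $2$-complex with one vertex, with loops
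$e^{12}_l,e^{13}_l,e^{23}_l$ for $1\le l\le N$, and with three families of discs,
attached according to the relations
\[
e^{13}_l=\prod_m(e^{12}_m)^{a_{ml}},\qquad e^{12}_l=e^{23}_l,\qquad
e^{13}_l=e^{23}_l.
\]
Let $X_i$ consist of the $i$th family of discs and the loops whose superscript
contains $i$. Then $X_i\cap X_j$ is a wedge of $N$ circles, each $X_i$ is homotopy
equivalent to such a wedge, and $X_1\cap X_2\cap X_3$ is a point. On first
homology the six inclusions induce the maps of $\Hx(A)$.

Triangulate $X$ with $O(N+\sum|a_{ml}|)$ simplices so that the $X_i$ are
subcomplexes, and pass to the barycentric subdivision. Now $X$ is flag and the
$X_i$ are induced subcomplexes. To form $G(A)$, take the graph of non-edges of
$X$, join $z_i$ to the vertices outside $X_i$, and add a vertex $w$ adjacent
exactly to the three terminals. For $F\ne\emptyset$, the complex $C^{G(A)}(F)$ is
the augmented chain complex of $\bigcap_{z_i\in F}X_i$, with degrees raised by
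one. For $F=\emptyset$ it is acyclic, since $w$ is a cone point. Remark
\ref{facts} gives the equivalence. Adding further copies of $w$ does not affect
this argument.
\end{proof}

To compare whole Betti polynomials we need an operation under which they behave
additively. Call $H$ {\it buffered} if each terminal has exactly one neighbor,
and these neighbors are three distinct, pairwise nonadjacent inner vertices. For
buffered graphs $H_1,\ldots,H_r$, let $H_1\vee\cdots\vee H_r$ be their union
together with all edges between inner vertices of different $H_j$.

\begin{lemma}\label{additive}
Let $T$ be a graph with three terminals, and let $G=H_1\vee\cdots\vee H_r$, where
each $H_j$ is buffered and has $n>3$ inner vertices. Then
\[
B(G\cup T)=(1+q)^{(r-1)n}\sum_{j=1}^rf_T(H_j)+e_T,
\]
where $e_T$ depends only on $T,n,r$, and $f_T(H_j)\in\Z[q,t]$ depends only on $T$
and $H_j$ and has degree at most $n+|V_T|$ in each variable. Moreover,
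\[
P(G\cup T)=\sum_{j=1}^rP(H_j\cup T)+(r-1)\,t\,P(T).
\]
\end{lemma}

\begin{proof}
For a diagram $M$ put
$\langle M\rangle=\sum_{S,V}q^{|S|+|V|}P(\Tot_S(M\otimes C^T_V))$. Then
$B(G\cup T)=\sum_Uq^{|U|}\langle C^G_U\rangle$. In each diagram $C^G_U$ or
$C^{H_j}_U$, the empty set spans a copy of $\one$. An independent set of inner
vertices of $G$ lies in a single $H_j$. Writing $U_j=U\cap V_{H_j}$, we get
\begin{equation}\label{quotient}
C^G_U/\one=\bigoplus_jC^{H_j}_{U_j}/\one.
\end{equation}
If $U$ contains a vertex $v$ adjacent to no terminal, then
$\emptyset\mapsto\{v\}$ is a null-homotopy of the inclusion $\one\to C^G_U$. In
this case
\begin{equation}\label{null}
C^G_U/\one\simeq C^G_U\oplus\one[1],
\end{equation}
and so
\[
\langle C^G_U\rangle-\sum_j\langle C^{H_j}_{U_j}/\one\rangle=-t\langle\one\rangle.
\]
Every other $U$ is contained in the set of the $3r$ neighbors of the terminals.
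The graph induced on these vertices and the terminals depends only on $r$. So for
such $U$ too, the left side is independent of the choice of the $H_j$. Summing
over $U$ proves the first formula, with
$f_T(H)=\sum_Uq^{|U|}\langle C^H_U/\one\rangle$. The second follows from
(\ref{quotient}) and (\ref{null}), applied to all the inner vertices of $G$ and
of each $H_j$.
\end{proof}

\begin{theorem}\label{no formula}
Let $k$ be any field, and let $\T'$ be a finite set of graphs with three
terminals. There are graphs $G,G',H$ with three terminals such that
$B(G\cup T)=B(G'\cup T)$ for all $T\in\T'$, but $B(G\cup H)\ne B(G'\cup H)$.
\end{theorem}

\begin{proof}
Let $p$ be the characteristic of $k$ if it is positive, and let $p=2$ otherwise.
For $N\ge2$, consider the monic polynomials $g$ of degree $N$ with coefficients in
$\{0,\ldots,p-1\}$ that are irreducible modulo $p$. There are at least $p^N/(2N)$
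of them, and they are pairwise coprime over $k$. Let $A_g$ be the companion matrix
of $g$, and set $H_g=\rho_1^3\rho_2^3\rho_3^3\,G(A_g)$. This graph is buffered, and
$C^{H_g}\simeq\Hx(A_g)[5]$ by Lemma \ref{rotation}. By Lemma \ref{realize} we may
assume that all the $H_g$ have the same number $n=O(N)$ of inner vertices.

The vectors $\bigl(1,(f_T(H_g))_{T\in\T'}\bigr)$ lie in a $\Q$-vector space of
dimension $O(N^2)$. For large $N$ they therefore satisfy a nontrivial linear
relation, with integer coefficients $c_g$. Form $G$ by applying $\vee$ to $c_g$
copies of $H_g$ for each $g$ with $c_g>0$. Form $G'$ in the same way from $-c_g$
copies for each $g$ with $c_g<0$. Since $\sum c_g=0$, both graphs have the same
number $r$ of pieces. By Lemma \ref{additive}, $B(G\cup T)=B(G'\cup T)$ for all
$T\in\T'$.

Choose $h$ with $c_h>0$. There is an integer matrix $A'$ that is inverse to $A_h$
over $k$, because the constant term of $h$ is nonzero modulo $p$, and equals $1$
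when $p=2$. Let $H=G(A')$. By (\ref{hexagon}),
\[
P(H_g\cup H)=t^7(t+t^2)\dim\ker(A_g\otimes A_h^{-1}-1).
\]
This is nonzero exactly when $g$ and $h$ have a common root, that is, when $g=h$.
The second formula of Lemma \ref{additive} gives $P(G\cup H)\ne P(G'\cup H)$. The
two graphs have the same number of vertices, so their Betti polynomials differ.
\end{proof}

The theorem extends to more than three terminals, since isolated terminals can be
added to $G$, $G'$ and $H$.

We turn to graphs built from pieces of bounded size. Say that $G$ {\it represents}
$A$ if $C^G$ is equivalent to a shift of $\Hx(A)$. By (\ref{hexagon}), taking
unions multiplies the represented scalars. The next lemma shows that attaching
paths to the terminals supplies the rest of arithmetic.

\begin{lemma}\label{moebius}
Suppose that $G$ represents a diagonal matrix $A$. Then $\rho_1\rho_2^2G$, with
its first two terminals exchanged, represents $1-A$. If $A$ is invertible, then
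$G$, with its first two terminals exchanged, represents $A^{-1}$.
\end{lemma}

\begin{proof}
The operations are additive on diagrams, so it suffices to treat $\Hx(\lambda)$
with $\lambda\in k$. On the terminals $z_1,z_2$, let $E_1$ and $E_2$ be the
homology diagrams of $C^{T_1}$ and $C^{T_2}$. A morphism $E_1\to E_2$ is given by
its components $\alpha$ at $\{z_1\}$ and $\beta$ at $\{z_2\}$, so
$\Hom(E_1,E_2)=k^2$. Viewed in the direction of $z_3$, the diagram $\Hx(\lambda)$
is the morphism $(\lambda,1)$, and proportional nonzero morphisms give isomorphic
diagrams. Exchanging $z_1$ and $z_2$ exchanges $\alpha$ and $\beta$. This proves
the second claim.

Let $\theta=\rho_1\rho_2^2[-1]$. Applying $\rho_1\rho_2^2$ to $T_l$ produces the
same graph as applying $\rho_1^3$. Hence $\theta E_l\simeq E_l$, and $\theta$
induces a linear endomorphism of $\Hom(E_1,E_2)$. By Lemma \ref{rotation},
$\theta^3$ preserves the equivalence class of every diagram on three terminals.
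So $\theta$ sends no nonzero morphism to zero.

The morphisms $E_1\to E_2$ that factor through $\one$, through
$k_{\{\{z_1\}\}}$, and through $k_{\{\{z_2\}\}}$ form the lines spanned by $(1,1)$,
$(1,0)$ and $(0,1)$. From the diagrams of pendant paths we see that $\theta$
permutes these three diagrams cyclically, in the order listed. Thus $\theta$ acts
on $\lambda=\alpha/\beta$ by the projective transformation with
$1\mapsto\infty\mapsto0\mapsto1$, which is $\lambda\mapsto1/(1-\lambda)$.
Exchanging $z_1$ and $z_2$ turns this into $1-\lambda$, and Remark \ref{facts}
completes the proof.
\end{proof}

Call a graph with three terminals {\it narrow} if it has a tree decomposition
with bags of size at most $7$, and also one of adhesion at most $3$ with bags of
size at most $14$, each having a bag that contains $Z$. Unions, permutations of
the terminals, and the operations $\rho_i$ preserve narrowness.

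\begin{example}\label{seeds}
Take the five triangles $u_1u_2u_3$, $v_1v_2v_3$ and $z_iu_iv_i$ for $i=1,2,3$,
and add a vertex $w$ adjacent to the three terminals. The independent sets among
the $u_i$ and $v_i$ form a hexagon with edges $u_iv_j$ for $i\ne j$. Let
$\{i,j,l\}=\{1,2,3\}$. The sets compatible with $z_i$ form the two disjoint edges
$u_jv_l$ and $v_ju_l$. Those compatible with $z_i$ and $z_j$ form the two points
$u_l$ and $v_l$. Going once around the six subsets of $Z$ interchanges the letters
$u$ and $v$ three times. We complete this graph in two ways.

Let $Q_\pm$ be obtained by adding a vertex $b$ adjacent to all $u_i$ and $v_i$.
This adds an isolated point to each of the six complexes. The diagram of $Q_\pm$
is acyclic at $\emptyset$ and at $Z$, and on the hexagon its homology is $k^2$ in
degree $1$, with a transposition as monodromy. If $\operatorname{char}k\ne2$, then
$Q_\pm$ represents $\operatorname{diag}(1,-1)$.

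Let $Q_-$ be obtained instead by adding a vertex $y$ and the paths $yy_iz_i$. For
$F=Z$ these four new vertices contribute an acyclic tensor factor. For $F\ne Z$
they contribute $k[1]$, generated by $y-y_i$ for any $z_i\notin F$, and the
inclusions induce identity maps. On the hexagon the other factor is generated by
$u_l-v_l$. Hence $Q_-$ represents $-1$.

Both graphs have at most $14$ vertices. The vertices $u_1,v_2,z_3$ are pairwise
nonadjacent. Use $\{z_1,z_2,u_2,u_3,v_1,v_3,b\}$ as a central bag, and attach to it
the closed neighborhoods of $u_1$ and $v_2$ and the bag $Z\cup\{u_3,v_3\}$,
omitting $b$ for $Q_-$. To the last bag attach $Z\cup\{w\}$, and for $Q_-$ also
$Z\cup\{y,y_1,y_2,y_3\}$. This shows that $Q_\pm$ and $Q_-$ are narrow.
\end{example}

\begin{theorem}\label{narrow}
$(i)$ For each $m\ge1$ there is a narrow graph $G$ such that $P(G)\ne0$ if and only
if $2^m=1$ in $k$. In particular, every odd characteristic affects the Betti
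numbers of some narrow graph.

\noindent
$(ii)$ In characteristic $0$ it is NP-hard to decide whether a narrow graph $G$ on
$n$ vertices, given with its decompositions, has $\beta_{i,n}(R/\I(G))\ne0$ for
some $i$.
\end{theorem}

\begin{proof}
Applying Lemma \ref{moebius} to $Q_-$ gives a narrow graph $Q_2$ that represents
$2$ over every field. The union of $m$ copies of $Q_2$ represents $2^m$, and
(\ref{hexagon}) gives $(i)$.

In characteristic $0$, Lemma \ref{moebius} also gives a narrow graph representing
$1/2$. Suppose that a narrow graph represents a diagonal matrix $A$. By adding a
bounded number of vertices we can pass to a narrow graph representing any one of
\[
-A,\qquad 2A,\qquad A/2,\qquad A+1=1-(-A),\qquad A\oplus(-A).
\]
Since $A+2^j=2^j(2^{-j}A+1)$, we can pass from $A$ to $A+a$, for a positive integer
$a$, by adding $O(\log^2(a+1))$ vertices.

Let positive integers $a_1,\ldots,a_r$ be given in binary. Start with a narrow
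graph representing $a_1=-1+(a_1+1)$. For $i=2,\ldots,r$, pass from $A$ to
$(A\oplus(-A))+a_i$, and at the end add $1$. In polynomial time we obtain a narrow
graph $G$ representing the diagonal matrix whose entries are all the numbers
\[
1+a_r\pm a_{r-1}\pm\cdots\pm a_1.
\]
By (\ref{hexagon}), $P(G)\ne0$ exactly when the $a_i$ can be divided into two
groups with equal sums. This problem is NP-complete (see \cite{GJ}).
\end{proof}


\section{Regularity and Bounded Bandwidth}

The Betti numbers used in Theorem \ref{narrow} need not be those that determine
the regularity. To control the regularity we work with cycles of top dimension.
We construct flag complexes in which such cycles correspond to periodic
computations.

\begin{definition}
Let $\Sigma$ and $\Omega$ be finite alphabets, with maps
$\inp,\outp\colon\Omega\to\Sigma$ and a binary relation $\sim$ on $\Omega$. A
{\it transducer} of length $n\ge2$ is a list of subsets
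$\Omega_1,\ldots,\Omega_n\subseteq\Omega$. A {\it run} is a word
$g\in\Omega_1\times\cdots\times\Omega_n$ with $g_i\sim g_{i+1}$ for all $i<n$. We
require distinct runs to have distinct words $\inp(g)\in\Sigma^n$. The transducer
then defines a partial map $\varphi\colon\inp(g)\mapsto\outp(g)$ on $\Sigma^n$.
\end{definition}

Given a transducer, form disjoint {\it layers} $V_i=L_i\cup R_i\cup\{*_i\}$ for
$1\le i\le n+1$. Here $L_i$ is a copy of $\Omega_i\times\Z/2$ for $i\le n$, and
$R_i$ is a copy of $\Sigma\times\Z/2$ for $i\ge2$, while $L_{n+1}=R_1=\emptyset$.
We call the elements of $L_i\cup R_i$ {\it letters}. A pair of letters in layers
$i$ and $i+1$ is {\it allowed} in the following cases only:
\begin{enumerate}
\item $(g,\eta)\in L_i$ and $(g',\eta)\in L_{i+1}$, with $g\sim g'$;
\item $(s,\epsilon)\in R_i$ and $(s',\epsilon)\in R_{i+1}$;
\item $(g,\eta)\in L_i$, and either $(\inp(g),\eta)$ or $(\outp(g),\eta+1)$ in
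$R_{i+1}$.
\end{enumerate}
Let $\Delta$ be the simplicial complex on $\bigcup V_i$ whose faces are the sets
containing none of the following:
\begin{enumerate}
\item[(a)] two vertices of the same layer;
\item[(b)] a pair of letters in consecutive layers that is not allowed;
\item[(c)] a triple $\{l,*_i,r\}$ with $l\in L_{i-1}$, $r\in R_{i+1}$ and
$2\le i\le n$;
\item[(d)] a pair $\{*_1,r\}$ with $r\in R_2$, or a pair $\{l,*_{n+1}\}$ with
$l\in L_n$.
\end{enumerate}
By (a) we have $\dim\Delta\le n$.

\begin{lemma}\label{periodic}
Over any field, $\widetilde H_n(\Delta;k)\ne0$ if and only if $\varphi$ has a
periodic point.
\end{lemma}

\begin{proof}
An $n$-cycle of $\Delta$ is a function $\psi$ on $V_1\times\cdots\times V_{n+1}$
that has sum zero along each coordinate and vanishes on the tuples containing a
set of type (b), (c) or (d). Call a tuple a {\it word} if all its entries are
letters. Every function on words extends uniquely to a function with sum zero
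along each coordinate. The value of the extension at a tuple with $m$ stars is
$(-1)^m$ times the sum of the values at the words obtained by replacing the stars
by letters. So the vanishing conditions need only be checked on tuples with no
star outside the forbidden set.

Condition (b) says that $\psi$ is supported on the {\it allowed words}, those in
which all consecutive pairs are allowed. They have the form
$l_1\cdots l_jr_{j+1}\cdots r_{n+1}$ with $l_i\in L_i$, $r_i\in R_i$ and
$1\le j\le n$. Conditions (c) and (d) give one equation for each expression
\begin{equation}\label{hole}
l_1\cdots l_{i-1}\,\square\,r_{i+1}\cdots r_{n+1}\qquad(1\le i\le n+1)
\end{equation}
whose consecutive pairs of letters are allowed. The equation says that the values
of $\psi$ at the words obtained by filling the hole have sum zero.

Let $\Theta$ be the graph whose vertices are the expressions (\ref{hole}) and
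whose edges are the allowed words. An edge joins the two vertices obtained by
erasing $l_j$ or $r_{j+1}$. The graph is bipartite, by the parity of the position
of the hole. Orient every edge towards its even end. The equations then say
exactly that $\psi$ is a $1$-cycle of $\Theta$. Hence
$\widetilde H_n(\Delta;k)\cong H_1(\Theta;k)$.

The vertices with $i=1$ are the pairs $(x,\epsilon)\in\Sigma^n\times\Z/2$, and
those with $i=n+1$ are the pairs $(g,\eta)$ in which $g$ is a run. If
$2\le i\le n$, then rules (2) and (3) leave exactly one way to fill the hole with a
letter of $R_i$. Such a vertex therefore has exactly one edge leading to a vertex
with its hole at $i-1$. It follows that the vertices with $i\le n$ induce a forest
with one tree for each pair $(x,\epsilon)$. The vertex $(g,\eta)$ has exactly two
edges, and they lead to the trees of $(\inp(g),\eta)$ and $(\outp(g),\eta+1)$.

After contracting the trees, $\Theta$ becomes a subdivision of the graph of the
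partial map $(x,\epsilon)\mapsto(\varphi(x),\epsilon+1)$. In the graph of a partial
map every cycle is directed. So $H_1(\Theta;k)\ne0$ exactly when $\varphi$ has a
periodic point.
\end{proof}

The triples (c) prevent $\Delta$ from being a flag complex. A local subdivision
removes them.

\begin{lemma}\label{flag}
From a transducer of length $n$ one can construct in polynomial time a graph $G$,
of bandwidth bounded in terms of $|\Sigma|$ and $|\Omega|$, with the following
property. Over any field $\reg(\I(G))\le n+2$, and equality holds if and only if
$\varphi$ has a periodic point.
\end{lemma}

\begin{proof}
Call the edges $\{l,*_i\}$ with $l\in L_{i-1}$ and $2\le i\le n$ {\it special}. The
special edges contained in any one face of $\Delta$ are pairwise disjoint.
Subdivide each special edge by a new vertex $y_l$, and let $\Delta'$ be the
resulting subdivision of $\Delta$. Define the {\it carrier} of $y_l$ to be
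$\{l,*_i\}$, and that of an old vertex $v$ to be $\{v\}$. A set $\sigma$ is a face
of $\Delta'$ exactly when it contains no special edge and the union of the
carriers of its elements is a face of $\Delta$.

We claim that $\Delta'$ is flag. Suppose that every pair in $\sigma$ is a face.
Then $\sigma$ contains no special edge, and the union of its carriers contains no
pair of type (a), (b) or (d). Assume that this union contains a triple
$\{l,*_i,r\}$ of type (c). Then $r\in\sigma$, and so $y_l\notin\sigma$, since
$\{y_l,r\}$ is not a face. Thus $l\in\sigma$, and $\sigma$ also contains $*_i$ or a
vertex $y_{l'}$ with $l\ne l'\in L_{i-1}$. Neither of these forms a face with $l$.
This contradiction proves the claim.

Let $G$ be the graph of non-edges of $\Delta'$, so that the faces of $\Delta'$ are
the independent sets of $G$. Put $y_l$ in the layer of $l$. Each layer now has at
most $4|\Omega|+2|\Sigma|+1$ vertices, and every edge of $G$ joins layers at
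distance at most $3$. This bounds the bandwidth.

Since $\dim\Delta'\le n$, formula (\ref{hochster}) gives $\deg_tB(G)\le n+1$.
Equality holds exactly when some induced subcomplex carries a nonzero $n$-cycle,
that is, when $\widetilde H_n(\Delta';k)\ne0$. Now apply Lemma \ref{periodic}.
\end{proof}

\begin{lemma}\label{machine}
Let $\mathsf M$ be a deterministic one-tape Turing machine. There are data
$\Sigma,\Omega,\inp,\outp,\sim$ with the following property. Let $c_0$ be a
configuration on $n\ge2$ cells with marked ends, from which $\mathsf M$ halts
without leaving these cells. Then there is a transducer of length $n$ whose map
has a periodic point if and only if $\mathsf M$ accepts from $c_0$. The set
$\Omega_i$ depends only on the $i$th symbol of $c_0$ and on whether $i=1$ or $i=n$.
\end{lemma}

\begin{proof}
Write configurations as words over an alphabet $\Sigma_0$ of size $b\ge2$, with
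the state attached to the scanned cell. One step of $\mathsf M$ is a map
$c\mapsto c^+$ in which each new symbol depends only on the old symbol and its
neighbors. We let halting configurations be fixed, and extend this local rule
arbitrarily to all words. The machine halts from $c_0$ within $b^n-1$ steps.

Let $\Sigma=\Sigma_0\times\{0,\ldots,b-1\}$, and read a word of $\Sigma^n$ as a
pair $(c,j)$ with $0\le j<b^n$. Define
\[
\varphi(c,j)=
\begin{cases}
(c^+,j+1)&\mbox{if $j<b^n-1$,}\\
(c_0,0)&\mbox{if $j=b^n-1$ and the accepting state occurs in $c$,}
\end{cases}
\]
and leave $\varphi$ undefined otherwise. Every periodic orbit passes through
$(c_0,0)$, so one exists exactly when $\mathsf M$ accepts.

It remains to describe $\varphi$ by a transducer. Write $j$ with its lowest digit
first. The letter of a run at position $i$ records
\begin{itemize}
\item the input symbols at positions $i-1,i,i+1$, with a marker beyond the ends;
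\item the $i$th symbol of $c_0$;
\item the carries into and out of position $i$ when $1$ is added to $j$;
\item whether the accepting state occurs in $c$ at a position at most $i$;
\item the carry out of position $n$.
\end{itemize}
These records are determined by the input, and they determine the $i$th output
symbol. Their correctness is a condition on single letters and on neighboring
letters. Finally, we exclude from $\Omega_n$ the letters in which the last carry
is $1$ and the accepting state has not occurred.
\end{proof}

\begin{theorem}\label{pspace}
There is a constant $c$ such that, over every field, it is PSPACE-hard to decide
whether $\reg(\I(G))\ge r$, given an integer $r$ and a graph $G$ with a numbering
of bandwidth at most $c$.
\end{theorem}

\begin{proof}
Fix a machine $\mathsf M$ that decides a PSPACE-complete language in polynomial
space. Given an input, let $c_0$ be the initial configuration, padded to the space
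bound $n$. Lemmas \ref{machine} and \ref{flag} produce in polynomial time a graph
$G$ such that $\reg(\I(G))\ge n+2$ exactly when $\mathsf M$ accepts. The bound on
the bandwidth depends only on $\mathsf M$.
\end{proof}

The same construction has a consequence that needs no assumption from complexity
theory. Call a sequence of graphs $G_n$ a {\it periodic strip} if $G_n$ consists of
$n+1$ layers, edges join layers at bounded distance, and the layers and the edges
between them follow one translation-invariant pattern, apart from a bounded part
at each end that is the same for all large $n$. Paths and ladders are examples.

\begin{corollary}\label{strips}
Let $A$ be a set of positive integers. Suppose that some Turing machine, started
on $n$ blank cells with marked ends, decides whether $n\in A$ without leaving
them. Then there is a periodic strip $(G_n)_{n\ge2}$ such that, over every field,
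\[
\reg(\I(G_n))=n+2\quad\mbox{if and only if}\quad n\in A.
\]
This applies to the set of primes. In particular, the regularity of a periodic
strip need not be eventually quasi-linear in $n$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{machine} to the blank configuration with the head on the first
cell. The sets $\Omega_i$ with $1<i<n$ all coincide, and none of the sets depends
on $n$. So the graphs of Lemma \ref{flag} form a periodic strip. Primality of $n$
can be tested in $n$ cells by trial division. If $\reg(\I(G_n))$ were eventually
linear on each residue class of some modulus, then $A$ would be eventually
periodic, and the set of primes is not.
\end{proof}


\end{document}
```

The entry `\bibitem{Ko}` is incomplete above. It should read: D. N. Kozlov, Complexes of directed trees. J. Combin. Theory Ser. A **88** (1999) 112–122.
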